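\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Rearrangement and isomorphic type]{Rearrangement can turn a universal complex interpolation space into a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct three separable Banach spaces which, placed on three equal arcs of the circle, interpolate to a space containing every separable Banach space. In the opposite cyclic order, and for every other rearrangement not induced by an inner function, they interpolate to a space isomorphic to $\ell_2$. We also give a single family which is sent from a universal space to a Hilbertian one by every transformation of the circle that is not inner. In dimension $N$, reversing the order of three spaces can move the interpolation space by a Banach--Mazur distance $N/(\log N)^C$, which is optimal up to the logarithmic factor.
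\end{abstract}
\maketitle

\section*{Introduction}
The complex method of Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW} attaches a Banach space $A[0]$ to a family $\{A_\gamma:\gamma\in\T\}$ of Banach spaces. We ask how much of the geometry of $A[0]$ is determined by the distribution of the family.

All spaces are complex, $\D$ is the unit disc, and $m$ is the Haar probability on $\T$. In our families the $A_\gamma$ lie in a common Banach space $U$, with uniformly bounded inclusions. Let $\mathscr A$ be the set of vectors $a$ that belong to almost every $A_\gamma$ and satisfy $\int\log^+\|a\|_\gamma\,dm<\infty$, the norm being measurable in $\gamma$. Let $\mathscr G$ be the space of finite sums $F=\sum\phi_ka_k$, with $a_k\in\mathscr A$ and $\phi_k$ in the Smirnov class $N^+$, such that
$$\|F\|=\esssup_{\gamma\in\T}\|F(\gamma)\|_\gamma<\infty .$$
These functions are bounded in $U$, and $F\mapsto F(0)\in U$ extends to the completion of $\mathscr G$. The range of the extension, with the quotient norm, is $A[0]$. Given spaces $(A_b)_{b\in\Lambda}$, an \emph{arrangement} is a measurable map $\beta:\T\to\Lambda$, and $A_\beta[0]$ denotes the interpolation space of $\{A_{\beta(\gamma)}\}$.

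For two spaces, $A_\beta[0]$ is a Calder\'on space and depends only on the distribution of $\beta$ \cite[Cor.~5.1]{CCRSW}. Cwikel and Janson \cite{CJ} discovered that this fails for three spaces. Qiu \cite{Q} obtained the failure with three Hilbertian norms in finite dimension. He also proved that the transformations of $\T$ which preserve $A[0]$ for all finite dimensional families are exactly the inner functions vanishing at $0$. In his examples the norm changes, but the two interpolation spaces are Hilbert spaces of the same dimension, hence isometric.

This leaves open the possibility that rearrangement preserves reflexivity, type, or at least the property of being isomorphic to a Hilbert space. For comparison, moving the base point changes the space continuously in the Kadets distance \cite{KO}; further stability questions are studied in \cite{CCFG}. We show that none of these properties is preserved.

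Let $\alpha:\T\to\{1,2,3\}$ take the values $1,2,3$ on three consecutive arcs of equal length. The arrangement $\alpha^*(\gamma)=\alpha(\bar\gamma)$ has the opposite cyclic order. Call an arrangement of three spaces \emph{proper} if it takes each value on a set of positive measure.

\begin{thm}\label{main}
Let $X$ be a Banach space with a monotone basis, let $Y$ be a separable infinite dimensional Banach space, and let $\varepsilon>0$. There are separable spaces $A_1,A_2,A_3$, whose intersection is dense in each of them, such that for every proper arrangement $\beta$:
\begin{itemize}
\item[(i)] if $\beta=\alpha\circ\varphi$ a.e.\ for some inner function $\varphi$, then $X$ is isometric to a $1$-complemented subspace of $A_\beta[0]$;
\item[(ii)] otherwise, $A_\beta[0]$ is isomorphic to $L^2(\R^2;Y)$.
\end{itemize}
The arrangement $\alpha^*$ falls under {\rm(ii)}, with isomorphism constant at most $1+\varepsilon$.
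\end{thm}

Taking $X=C[0,1]$ and $Y=\ell_2$ gives the following.

\begin{cor}
There are three separable spaces such that $A_\alpha[0]$ contains every separable Banach space isometrically, while $A_{\alpha^*}[0]$ is $(1+\varepsilon)$-isomorphic to $\ell_2$.
\end{cor}

Thus reflexivity, superreflexivity, nontrivial type, finite cotype, UMD and the Radon--Nikod\'ym property can all be lost by exchanging two arcs. To our knowledge, no example of this kind was known, for any number of spaces. The next result is an isomorphic form of Qiu's characterization, with one family serving for all transformations.

\begin{thm}\label{cont}
Let $X,Y$ be as in Theorem \ref{main}. There is a family $(A_b)_{b\in\T}$ of separable spaces such that, for every measurable $\Theta:\T\to\T$, the space $A_\Theta[0]$ contains a $1$-complemented isometric copy of $X$ if $\Theta$ is inner, and is isomorphic to $L^2(\R^2;Y)$ if $\Theta$ is not inner.
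\end{thm}

By John's theorem, any two $N$-dimensional spaces are at Banach--Mazur distance at most $N$, and at distance at most $\sqrt N$ from $\ell_2^N$. Rearrangement almost attains both bounds.

\begin{thm}\label{fin}
There is an absolute constant $C$ such that for all large $N$:
\begin{itemize}
\item[(i)] some three norms on $\C^N$ satisfy $d(A_\alpha[0],A_{\alpha^*}[0])\ge N/(\log N)^C$;
\item[(ii)] some three norms on $\C^N$ satisfy $d(A_{\alpha^*}[0],\ell_2^N)\le C$ and $d(A_\alpha[0],\ell_2^N)\ge\sqrt N/(\log N)^C$.
\end{itemize}
\end{thm}

Our spaces consist, in effect, of functions on parallel copies $\R^2+ib$ of $\R^2$ in $\C^2$. An arrangement determines, up to real translation, an analytic disc in $\C^2$ whose boundary lies on these planes. We make the norms Hilbertian except near the boundary of the disc of $\alpha$, where they detect $X$. By the boundary uniqueness theorem, the translates of any other disc spend very little time there. Removing part of a norm by an analytic change of frame is a familiar device, used for flat families in \cite{R} and for matrix outer functions in \cite{Q}. Here the frame consists of complex translations.

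The construction and its two basic estimates occupy \S\ref{s1}. Theorem \ref{cont} is proved in \S\ref{s2}, and Theorem \ref{main} in \S\ref{s3}. In \S\ref{s4} we pass to trigonometric polynomials to obtain Theorem \ref{fin}. A rigidity statement and two questions are in \S\ref{s5}. The Appendix contains the version of Gluskin's argument \cite{G} that we need.

\section{A transference principle}\label{s1}
Let $(e_k)$ be a normalized monotone basis of $X$. The coordinates of $v\in X$ satisfy $|v_k|\le2\|v\|$. Let $(y_k,y_k^*)$ be a biorthogonal sequence in $Y$ with $\|y_k\|=1$. Put $L=L^2(\R^2;Y)$, with norm $\|\cdot\|_2$, and $\tau_sf=f(\cdot+s)$ for $s\in\R^2$.

Let $g(x)=e^{-x_1^2-x_2^2}$. For $w\in\C^2$, let $\Gamma_w:L\to L$ be the convolution with $g(\cdot+w)$. It depends analytically on $w$, and its norm is at most $\pi e^{|\im w|^2}$. Its symbol is $\widehat g(\xi)e^{iw\cdot\xi}$. Hence it is injective, and
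\begin{equation}\label{group}
\Gamma_{w+s}=\Gamma_w\tau_s\quad(s\in\R^2),\qquad \Gamma_w\Gamma_{w'}=\Gamma_0\Gamma_{w+w'}.
\end{equation}
Let $\Delta_\nu\subset L$ be the closed subspace of functions with spectrum in $[-\nu,\nu]^2$. The union $\Delta$ of these spaces is dense in $L$. Using a smooth cut-off on the Fourier side, we see that $\|f\|_\infty\le C_\nu\|f\|_2$ on $\Delta_\nu$. In the same way, $\Gamma_w$ is an automorphism of $\Delta_\nu$ whose inverse is bounded locally uniformly in $w$.

Fix $\delta>0$ and put $\mu_k=2^{k+1}\|y_k^*\|$. Choose a decreasing sequence $0<\rho_k\le1/4$ such that
\begin{equation}\label{rho}
\sum_{k\ge1}\mu_k\big(\log(1/\rho_k)\big)^{-1/2}\le\delta .
\end{equation}
Let $\chi_k$ be $\rho_k^{-1}$ times the indicator of $[-\rho_k/2,\rho_k/2]^2$, and set
$$G_k(f)=2^{k+1}\int_{\R^2}y_k^*(f(x))\,\chi_k(x)\,dx .$$
Then
\begin{equation}\label{Gk}
|G_k(f)|\le\mu_k\|f1_{\{|x|\le\rho_k\}}\|_2,\qquad |G_k(f)|\le\mu_k\rho_k\|f\|_\infty .
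\end{equation}
Define $Gf=\sum_kG_k(f)e_k$ on the set $D(G)$ of those $f\in L$ for which the series converges in $X$. This is a closed operator. Since $\sum\mu_k\rho_k<\infty$, it is defined and bounded on each $\Delta_\nu$.

Now let $\Lambda\subset\R^2$ be compact, and let a nonempty set $C_b\subset\R^2$ be given for each $b\in\Lambda$. We consider two cases only: either $\Lambda$ is finite, or each $C_b$ is a single point $s_b$ depending continuously on $b$. The functions $f\in L$ such that $\tau_sf\in D(G)$ for all $s\in C_b$ and
$$\|f\|_{B_b}=\max\Big\{\|f\|_2,\ \sup_{s\in C_b}\|G\tau_sf\|_X\Big\}<\infty$$
form a Banach space, because $G$ is closed. Let $B_b$ be the closure of $\Delta$ in this space, and define
$$A_b=\Gamma_{-ib}(B_b)\subset U:=L,\qquad \|\Gamma_{-ib}f\|_{A_b}=\|f\|_{B_b}.$$
On $\Delta_\nu$ all the norms of the $A_b$ are dominated by a fixed multiple of $\|\cdot\|_2$. So each $A_b$ is separable and contains $\Delta$ as a dense subspace.

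For fixed $a$, the maps $b\mapsto\|a\|_{A_b}$ and $b\mapsto\Gamma_{-ib}^{-1}a\in L$ are Borel on the Borel set $\{b:a\in A_b\}$, and the same holds jointly in $(b,a)$. In the second case, write $A_b=\Gamma_{-s_b-ib}(B)$, where $B$ is the separable space corresponding to the set $\{0\}$. The claim then follows from the Lusin--Souslin theorem, applied to the continuous injection $(b,f)\mapsto(b,\Gamma_{-s_b-ib}f)$ on $\Lambda\times B$. The first case is similar and simpler.

A \emph{disc} of an arrangement $\beta:\T\to\Lambda$ is a function $h\in H^2(\D;\C^2)$ with $\im h=\beta$ a.e.\ on $\T$. It exists and is unique up to an additive constant in $\R^2$, and $\im h$ is bounded in $\D$. We always write
$$h(\gamma)=c(\gamma)+i\beta(\gamma),\qquad \gamma\in\T .$$

\begin{lem}\label{transfer}
Let $h$ be a disc of $\beta$.
\begin{itemize}
\item[(a)] For $f\in\Delta$,
$$\|\Gamma_{-h(0)}f\|^2_{A_\beta[0]}\le\int\|\tau_{-c(\gamma)}f\|^2_{B_{\beta(\gamma)}}\,dm(\gamma).$$
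\item[(b)] Every $a\in A_\beta[0]$ can be written uniquely as $a=\Gamma_{-h(0)}f$ with $f\in L$, and $\|f\|_2\le\|a\|_{A_\beta[0]}$. If $c(\gamma)\in C_{\beta(\gamma)}$ a.e., then also $f\in D(G)$ and $\|Gf\|_X\le\|a\|_{A_\beta[0]}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $f\in\Delta_\nu$. If $P$ is a polynomial with coefficients in $\Delta_\nu$, then
\begin{equation}\label{L2}
\|P(0)\|^2_{A_\beta[0]}\le\int\|P(\gamma)\|^2_{A_{\beta(\gamma)}}\,dm .
\end{equation}
Indeed, multiply $P$ by $O/O(0)$, where $O$ is outer with $|O(\gamma)|^{-1}=\eta+\|P(\gamma)\|_{A_{\beta(\gamma)}}$, use Jensen's inequality, and let $\eta\to0$.

The function $F(z)=\Gamma_{-h(z)}f$ is bounded and analytic with values in $\Delta_\nu$. Its radial limits are $\Gamma_{-i\beta(\gamma)}\tau_{-c(\gamma)}f$ a.e. Its Fej\'er means equal $F(0)$ at $0$ and converge to $F$ in $L^2(\T;\Delta_\nu)$. So \eqref{L2} holds for $F$, which is the claim.

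(b) Let $F\in\mathscr G$, and write $F(\gamma)=\Gamma_{-i\beta(\gamma)}f_\gamma$ with $\|f_\gamma\|_{B_{\beta(\gamma)}}\le\|F\|$. Put
$$\Phi(\gamma)=\tau_{c(\gamma)}f_\gamma,\qquad f=\int\Phi\,dm\in L .$$
Then $\|f\|_2\le\|F\|$. By \eqref{group}, $\Gamma_0^2\Phi(\gamma)=\Gamma_{h(\gamma)}F(\gamma)$. The right side is the radial limit of a bounded analytic function. Integrating, we get
$$\Gamma_{h(0)}F(0)=\Gamma_0^2f=\Gamma_{h(0)}\Gamma_{-h(0)}f ,$$
and so $F(0)=\Gamma_{-h(0)}f$.

If $c(\gamma)\in C_{\beta(\gamma)}$ a.e., then $\Phi(\gamma)\in D(G)$ and $\|G\Phi(\gamma)\|_X\le\|F\|$. The function $G\Phi$ is measurable, since its coordinates are. As $G$ is closed, $f\in D(G)$ and $\|Gf\|_X\le\|F\|$.

Thus $F\mapsto f$ is a linear contraction into $L$, respectively into the Banach space $D(G)$ normed by $\max\{\|f\|_2,\|Gf\|_X\}$. It extends to the completion of $\mathscr G$, and (b) follows.
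\end{proof}

\begin{prop}\label{alt}
Let $h$ be a disc of $\beta$.
\begin{itemize}
\item[(i)] If $c(\gamma)\in C_{\beta(\gamma)}$ a.e., then $X$ is isometric to a $1$-complemented subspace of $A_\beta[0]$.
\item[(ii)] Suppose that for all $x\in\R^2$ and $0<\rho\le1/4$,
\begin{equation}\label{thin}
m\{\gamma:\dist(x+c(\gamma),C_{\beta(\gamma)})\le\rho\}\le\frac{K}{\log(1/\rho)} .
\end{equation}
Then $A_\beta[0]$ is $(1+\delta\sqrt K)$-isomorphic to $L$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma \ref{transfer}(b), the formula $Q(\Gamma_{-h(0)}f)=Gf$ defines a contraction $Q:A_\beta[0]\to X$. We construct a contractive right inverse. For $v=\sum_{k\le n}v_ke_k$, let
$$Rv=\sum_{k\le n}2^{-k-1}v_k\,\chi_k\,y_k\in L .$$
Then $\|Rv\|_2\le\|v\|$, and for every $s\in\R^2$,
$$G\tau_sRv=\sum_{k\le n}\kappa_k(s)v_ke_k,\qquad \kappa_k(s)=\Big(1-\frac{|s_1|}{\rho_k}\Big)_+\Big(1-\frac{|s_2|}{\rho_k}\Big)_+ .$$
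We have $1\ge\kappa_1(s)\ge\kappa_2(s)\ge\dots\ge0$. Since the basis is monotone, summation by parts gives $\|G\tau_sRv\|\le\|v\|$. Hence $\|Rv\|_*\le\|v\|$, where
$$\|f\|_*=\max\Big\{\|f\|_2,\ \sup_{s\in\R^2}\|G\tau_sf\|_X\Big\}.$$

Let $L_n\subset L$ consist of the functions with values in the span of $y_1,\dots,y_n$. On $L_n$ the functionals $G_k\tau_s$ vanish for $k>n$, so $\|\cdot\|_*$ is equivalent to $\|\cdot\|_2$ there. Lemma \ref{transfer}(a) gives $\|\Gamma_{-h(0)}f\|_{A_\beta[0]}\le\|f\|_*$ for $f\in\Delta\cap L_n$, and by density for all $f\in L_n$. Therefore $\Gamma_{-h(0)}R$ extends to a contraction $\iota:X\to A_\beta[0]$. Since $\kappa_k(0)=1$, we have $Q\iota=\mathrm{id}_X$.

(ii) Let $f\in\Delta$, and put $S_k(\gamma)=\{x:\dist(x+c(\gamma),C_{\beta(\gamma)})\le\rho_k\}$. By \eqref{Gk},
$$\|\tau_{-c(\gamma)}f\|_{B_{\beta(\gamma)}}\le\|f\|_2+\sum_k\mu_k\|f1_{S_k(\gamma)}\|_2 .$$
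By Fubini's theorem and \eqref{thin},
$$\int\|f1_{S_k(\gamma)}\|_2^2\,dm(\gamma)\le\frac{K}{\log(1/\rho_k)}\,\|f\|_2^2 .$$
Minkowski's inequality, \eqref{rho} and Lemma \ref{transfer}(a) now give
$$\|\Gamma_{-h(0)}f\|_{A_\beta[0]}\le(1+\delta\sqrt K)\|f\|_2 .$$
This extends to all $f\in L$ by density. By Lemma \ref{transfer}(b), $\Gamma_{-h(0)}$ maps $L$ onto $A_\beta[0]$ and has a contractive inverse.
\end{proof}

We shall check \eqref{thin} by means of a uniform version of the boundary uniqueness theorem.

\begin{lem}\label{uniq}
Let $u_1,\dots,u_d\in N^+$ and $W=1+\sum|u_k|$. Let $\Sigma$ be a compact subset of the unit ball of $\ell_\infty^d$ such that $q_p=\sum p_ku_k$ is not identically zero for any $p\in\Sigma$. Then there is $K$ such that
$$m\{|q_p|\le2\rho W\}\le\frac{K}{\log(1/\rho)}\qquad(p\in\Sigma,\ 0<\rho\le1/4).$$
\end{lem}

\begin{proof}
Let $O$ be outer with $|O|=W$ on $\T$. Then $q_p/O$ lies in the unit ball of $H^\infty$. By compactness there is $\eta>0$ such that for each $p\in\Sigma$, some $z$ with $|z|\le1/2$ satisfies $|q_p(z)/O(z)|\ge\eta$. The Poisson kernel of such a point is at least $1/3$. If $E$ is the set in the statement, subharmonicity gives $\log\eta\le\frac13m(E)\log(2\rho)$. So $K=6\log(1/\eta)$ works.
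\end{proof}

\section{A continuous family}\label{s2}
\begin{proof}[Proof of Theorem \ref{cont}]
Identify $\T$ with the unit circle $\Lambda$ of $\R^2$. For $b=(\cos t,\sin t)$, let $C_b=\{(-\sin t,\cos t)\}$.

If $\Theta$ is inner, then $h=(i\Theta,\Theta)$ is a disc of $\Theta$, and $c=(-\im\Theta,\re\Theta)$. So Proposition \ref{alt}(i) applies.

Suppose that $\Theta$ is not inner. Let $h=(h_1,h_2)$ be a disc of $\Theta$, and put $u_1=h_1-ih_2$ and $u_2=1$. The function $u_1$ is not constant. Otherwise $\re\Theta=\im h_1$ would differ from $\re h_2$ by a constant. Then $\Theta-h_2$ would be constant, and $\Theta$ would be inner. So Lemma \ref{uniq} applies, with $\Sigma$ the unit sphere of $\ell_\infty^2$.

If $\Theta(\gamma)=e^{it}$, then
$$u_1(\gamma)+x_1-ix_2=(x_1+c_1(\gamma)+\sin t)-i\,(x_2+c_2(\gamma)-\cos t).$$
The modulus of this number is $\dist(x+c(\gamma),C_{\Theta(\gamma)})$. Taking $p=(1,x_1-ix_2)/\max\{1,|x|\}$ in Lemma \ref{uniq}, we obtain \eqref{thin}. Proposition \ref{alt}(ii) completes the proof.
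\end{proof}

\section{Three Banach spaces}\label{s3}
Let $\zeta$ be the conformal map of $\D$ onto the upper half-plane which sends the three arcs of $\alpha$ to
$$J_1=(-\infty,0),\qquad J_2=(0,1),\qquad J_3=(1,\infty).$$
The arcs have equal length, so $\zeta(0)=e^{i\pi/3}$. We identify the indices $1,2,3$ with the points
$$b_1=(\pi,0),\qquad b_2=(0,0),\qquad b_3=(0,-\pi)$$
of $\R^2$. With principal branches,
$$h_\alpha=(\log\zeta,\ \log(1-\zeta))$$
is a disc of $\alpha$. Accordingly, we set
$$C_j=\{(\log|t|,\log|1-t|):t\in J_j\}.$$
Observe that
\begin{equation}\label{curve}
e^{w_1}+e^{w_2}=1\qquad\text{for all }w\in C_j+ib_j .
\end{equation}

\begin{lem}\label{three}
If a proper arrangement $\beta$ is not of the form $\alpha\circ\varphi$ with $\varphi$ inner, then it satisfies \eqref{thin} for some $K$.
\end{lem}

\begin{proof}
Let $h$ be a disc of $\beta$. Put $u_1=e^{h_1}$, $u_2=e^{h_2}$ and $u_3=-1$; these functions are outer. Their boundary values are real, and a.e.
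$$u_1<0<u_2\ \text{ on }\{\beta=1\},\qquad u_1,u_2>0\ \text{ on }\{\beta=2\},$$
$$u_2<0<u_1\ \text{ on }\{\beta=3\}.$$
Let $\Sigma$ be the simplex $\{p\in\R^3:p_k\ge0,\ \sum p_k=1\}$. We claim that no $q_p$ with $p\in\Sigma$ vanishes identically.

Suppose that $p_1u_1+p_2u_2=p_3$. The set $\{\beta=2\}$ shows that $p_3>0$. The sets $\{\beta=3\}$ and $\{\beta=1\}$ then show that $p_1>0$ and $p_2>0$. Put $\zeta_1=p_1u_1/p_3$, so that $1-\zeta_1=p_2u_2/p_3$. Since $0<\im h_1<\pi$ in $\D$, the function $\zeta_1$ maps $\D$ into the upper half-plane. By the signs above, its boundary values lie in $J_j$ a.e.\ on $\{\beta=j\}$. Hence $\varphi=\zeta^{-1}\circ\zeta_1$ is inner and $\beta=\alpha\circ\varphi$. This contradiction proves the claim.

Now let $\dist(x+c(\gamma),C_{\beta(\gamma)})\le\rho\le1/4$. By \eqref{curve}, there are $t_1,t_2\in[-\rho,\rho]$ such that
$$e^{x_1+t_1}u_1(\gamma)+e^{x_2+t_2}u_2(\gamma)=1 .$$
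Let $p\in\Sigma$ be proportional to $(e^{x_1},e^{x_2},1)$. Since $|e^{t_k}-1|\le2\rho$, we get $|q_p(\gamma)|\le2\rho W(\gamma)$. Lemma \ref{uniq} now gives \eqref{thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the spaces of \S\ref{s1} associated with $C_1,C_2,C_3$. If $\beta=\alpha\circ\varphi$, then $h_\alpha\circ\varphi$ is a disc of $\beta$ with $c(\gamma)\in C_{\beta(\gamma)}$ a.e. So (i) follows from Proposition \ref{alt}(i). Part (ii) follows from Lemma \ref{three} and Proposition \ref{alt}(ii).

A disc of $\alpha^*$ is
\begin{equation}\label{star}
h_{\alpha^*}(z)=-\overline{h_\alpha(\bar z)} .
\end{equation}
Suppose that $\alpha^*=\alpha\circ\varphi$ with $\varphi$ inner. Then $h_{\alpha^*}$ and $h_\alpha\circ\varphi$ differ by a real constant vector. So the nonconstant function $t(z)=\overline{\zeta(\bar z)}$ satisfies $a_1/t+a_2/(1-t)=1$ for some constants $a_1,a_2>0$, which is impossible.

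Finally, the constant $K$ of Lemma \ref{three} does not depend on $\delta$. We choose $\delta$ so that $\delta\sqrt K\le\varepsilon$ for $\beta=\alpha^*$.
\end{proof}

\begin{rem}
If $\alpha\circ\varphi$ has the same distribution as $\alpha$, then $\im h_\alpha(\varphi(0))=\im h_\alpha(0)$. As $\im h_\alpha$ is injective on $\D$, this forces $\varphi(0)=0$. So the only rearrangements of $\alpha$ that escape conclusion {\rm(ii)} are those given by inner functions vanishing at $0$.
\end{rem}

\section{Three spaces of finite dimension}\label{s4}
We keep the notation $\zeta,J_j,b_j$ of \S\ref{s3}. The letters $C$ and $c_0$ denote positive absolute constants whose values may change.

\begin{prop}\label{gadget}
For each $M\ge3$ there is an integer $r\le C(\log M)^{30}$ with the following property. Let $X$ and $Y$ be $\C^n$ with norms satisfying $\|\cdot\|_Y\le\|\cdot\|_X\le M\|\cdot\|_Y$. Then there are three norms on a space of dimension $rn$ such that:
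\begin{itemize}
\item[(a)] the identity of $X$ factors through $A_\alpha[0]$ with constant at most $C$;
\item[(b)] $A_{\alpha^*}[0]$ is $C\sqrt r$-isomorphic to the subspace $V$ of $L^2(\R^2/\Z^2;Y)$ of all functions with spectrum in a certain set of $r$ characters. If $Y$ is a Hilbert space, the constant is $C$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: the norms.} Put
$$\lambda=10\log M,\qquad \rho=\lambda^{-7},\qquad \nu=\lceil\lambda^{15}\rceil,\qquad r=(2\nu+1)^2 .$$
Let $V$ be the space of $Y$-valued trigonometric polynomials on $\R^2/\Z^2$ of degree at most $\nu$ in each variable. The translation $\tau_w$ is defined on $V$ for every $w\in\C^2$.

Let $\chi\ge0$ be the multiple of $(\cos\pi x_1\cos\pi x_2)^{2\nu}$ with $\|\chi\|_2=1$. The normalizing factor is at most $4\nu+1$. Hence, outside $[-\rho,\rho]^2+\Z^2$,
\begin{equation}\label{tail}
\chi\le(4\nu+1)e^{-\pi^2\nu\rho^2}\le1/M .
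\end{equation}
Let $H$ be the set of real $t$ such that $|t|$ and $|1-t|$ both lie in $[1/\lambda,\lambda]$. The boundary function of $\zeta$ has a fixed Cauchy distribution, so $m\{\zeta\notin H\}\le C/\lambda$. Define
$$C_j'=\{(\log|t|,\log|1-t|):t\in J_j\cap H\},\qquad Gf=\int f\chi\,dx,$$
$$\|f\|_{B_j}=\max\Big\{\|f\|_2,\ \sup_{s\in C_j'}\|G\tau_sf\|_X\Big\},\qquad \|f\|_{A_j}=\|\tau_{ib_j}f\|_{B_j}.$$

Let $h=c+i\beta$ be a disc of $\beta$. The substitution $\Phi(z)=\tau_{h(z)}F(z)$ is a bijection of $H^\infty(\D;V)$. So $A_\beta[0]$ is isometric to $V$ with the norm
\begin{equation}\label{frame}
\|f\|_\beta=\inf\Big\{\esssup_\gamma\|\tau_{-c(\gamma)}\Phi(\gamma)\|_{B_{\beta(\gamma)}}:\ \Phi\in H^\infty(\D;V),\ \Phi(0)=f\Big\}.
\end{equation}
In particular $\|f\|_\beta\ge\|f\|_2$.

{\bf Step 2: the arrangement $\alpha$.} Take $h=h_\alpha$. For $v\in X$, the constant function $\Phi=\chi v$ shows that $\|\chi v\|_\alpha\le\|v\|_X$, because $|\int\chi\,\tau_s\chi|\le1$ for real $s$.

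Conversely, suppose that the supremum in \eqref{frame} is at most $1$. If $\zeta(\gamma)\in H$, we may take $s=c(\gamma)$, and get $\|G\Phi(\gamma)\|_X\le1$. For the other $\gamma$ we have $\|G\Phi(\gamma)\|_X\le M$. Since $\log\|G\Phi\|_X$ is subharmonic, $\|G\Phi(0)\|_X\le M^{C/\lambda}\le C$. Thus $\|Gf\|_X\le C\|f\|_\alpha$. As $G(\chi v)=v$, this proves (a).

{\bf Step 3: a measure estimate.} Now let $\beta=\alpha^*$, with the disc \eqref{star}. Then $c(\gamma)=-(\log|t|,\log|1-t|)$, where $t=\zeta(\bar\gamma)\in J_{\beta(\gamma)}$. Put
$$E_x=\{\gamma:\ x+c(\gamma)\in C'_{\beta(\gamma)}+[-\rho,\rho]^2+\Z^2\}.$$
We claim that $m(E_x)\le C/\lambda$ for every $x$.

It suffices to consider those $\gamma\in E_x$ for which $t\in H$. For such $\gamma$ there are $x'\in x+\Z^2$, $t'\in J_{\beta(\gamma)}\cap H$ and $\eta_1,\eta_2\in[-\rho,\rho]$ with
$$\frac{e^{x_1'}}{t}=t'e^{\eta_1},\qquad \frac{e^{x_2'}}{1-t}=(1-t')e^{\eta_2}.$$
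The signs agree because $t$ and $t'$ lie in the same interval. These equations give $|x_k'|\le2\log\lambda+1$, so at most $C\lambda$ points $x'$ can occur. Adding the equations and multiplying by $t(1-t)$, we get
$$\big|e^{x_1'}(1-t)+e^{x_2'}t-t(1-t)\big|\le4\rho\lambda^3=4\lambda^{-4}.$$
For fixed $x'$, the polynomial on the left is a monic quadratic in $t$. So $t$ lies within $2\lambda^{-2}$ of one of its roots. The distribution of $t$ has bounded density, and the claim follows.

{\bf Step 4: the arrangement $\alpha^*$.} Let $O_x$ be the outer function with $O_x(0)=1$ and $|O_x|=M^{m(E_x)-1_{E_x}}$ on $\T$. It is jointly measurable in its two variables. By Step 3,
$$|O_x|\le C\ \text{ on }\T,\qquad |O_x|\le C/M\ \text{ on }E_x .$$
Let $P$ be the Fourier projection of $L^2(\R^2/\Z^2;Y)$ onto $V$. Its norm is at most the $L^1$ norm of the Dirichlet kernel, hence at most $\sqrt r$. The norm is $1$ if $Y$ is a Hilbert space.

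Given $f\in V$, let $\Phi(z)$ be the image under $P$ of $x\mapsto O_x(z)f(x)$. Then $\Phi\in H^\infty(\D;V)$, $\Phi(0)=f$, and $\|\Phi(\gamma)\|_2\le C\|P\|\,\|f\|_2$. Since $\chi$ has degree $\nu$ in each variable, for $s\in C'_{\beta(\gamma)}$ we have
$$G\tau_{s-c(\gamma)}\Phi(\gamma)=\int O_x(\gamma)f(x)\,\chi(x+c(\gamma)-s)\,dx .$$
For each $x$, either $\gamma\in E_x$, or \eqref{tail} applies at the point $x+c(\gamma)-s$. So the $Y$-norm of the integral is at most
$$\frac CM\int\|f(x)\|_Y\big(1+\chi(x+c(\gamma)-s)\big)\,dx\le\frac{2C}M\|f\|_2 .$$
Its $X$-norm is then at most $2C\|f\|_2$. By \eqref{frame}, $\|f\|_2\le\|f\|_{\alpha^*}\le C\|P\|\,\|f\|_2$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
Let $M=4N$, let $r$ be given by Proposition \ref{gadget}, and put $n=\lfloor N/r\rfloor$. To reach dimension $N$, we take the $\ell_\infty$-sum of each of the three spaces with $\ell_2^{N-rn}$. This adds the same summand, of dimension less than $r$, to both interpolation spaces.

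For (ii), take $X=\ell_1^n$ and $Y=\ell_2^n$, and recall that $d(\ell_1^n,\ell_2^n)=\sqrt n$.

For (i), take the spaces of Lemma \ref{gluskin}, with the norm of $X$ multiplied by $2\sqrt n$. Then $\|\cdot\|_Y\le\|\cdot\|_X\le4n\|\cdot\|_Y$. Let $d=d(A_\alpha[0],A_{\alpha^*}[0])$. By Proposition \ref{gadget}, the identity of $X$ factors through $V\oplus_\infty\ell_2^{N-rn}$ with constant at most $C\sqrt r\,d$. The Fourier coefficients are contractions from $V$ to $Y$, and multiplication by a character of the spectrum is an isometry from $Y$ into $V$. Therefore
$$\mathrm{id}_X=\sum_{j=1}^rS_jT_j+Z,\qquad \operatorname{rank}Z<r,$$
with $T_j:X\to Y$, $S_j:Y\to X$ and $\|S_j\|\,\|T_j\|\le C\sqrt r\,d$. Lemma \ref{gluskin} gives $d\ge c_0\,n/(r^{7/2}\log n)$. Since $r\le C(\log N)^{30}$, the result follows.
\end{proof}

\section{Further comments}\label{s5}
In our results, $X$ appears as a complemented subspace of the interpolation space. One cannot prescribe both interpolation spaces isometrically, as the following rigidity statement shows.

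\begin{prop}
Let $\{E_\gamma\}$ be a family of norms on $\C^N$ taking finitely many values, each on a set of positive measure. If $E[0]$ is isometric to $\ell_1^N$, then every rearrangement gives the same norm at $0$.
\end{prop}

\begin{proof}
Let $(v_k)$ be a basis of $E[0]$ isometric to the unit vector basis of $\ell_1^N$. By weak$^*$ compactness, there are bounded analytic functions $f_k$ with $f_k(0)=v_k$ and $\|f_k(\gamma)\|_\gamma\le1$ a.e.

The dual of $E[0]$ is the interpolation space of the dual family \cite{CCRSW}. So for each $\omega\in\T^N$ there is a bounded analytic $g_\omega$ with $\|g_\omega(\gamma)\|_{E_\gamma^*}\le1$ a.e.\ and $\langle v_k,g_\omega(0)\rangle=\omega_k$ for all $k$. By the maximum principle, $\langle f_k,g_\omega\rangle\equiv\omega_k$. Letting $\omega$ run over a countable dense set, we find that $(f_k(\gamma))_k$ is an isometric $\ell_1^N$ basis of $E_\gamma$ for a.e.\ $\gamma$.

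Each such space has only $N$ lines through extreme points of its ball, and there are finitely many spaces. Hence $f_k$ takes values in one line on a set of positive measure, and therefore everywhere. This line is $\C v_k$. So every $E_\gamma$ is a weighted $\ell_1$ space in the basis $(v_k)$. The interpolated weights are the geometric means of the boundary weights, and these depend only on the distribution.
\end{proof}

Two questions remain open. We do not know whether the logarithmic factors in Theorem \ref{fin} are necessary. Nor do we know whether Theorem \ref{main} has an analogue in which the three arcs of $\alpha$ are replaced by three arbitrary measurable sets; our proof relies on the algebraic relation \eqref{curve}.

\section{Appendix}
The following lemma is proved by Gluskin's method \cite{G}. We use the volume estimate of B\'ar\'any--F\"uredi \cite{BF} and Carl--Pajor \cite{CP}: the symmetric convex hull of $l$ points of the Euclidean unit ball of $\R^d$ has volume at most $(C\sqrt{\log(2l)}/d)^d$. Below, $|\cdot|$ is the Euclidean norm and $s_k(T)$ is the $k$-th singular value of a matrix $T$.

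\begin{lem}\label{gluskin}
Let $n$ be large and $1\le r\le n/4$. There are spaces $X,Y$ on $\C^n$, whose norms lie between $\frac12|\cdot|$ and $\sqrt n\,|\cdot|$, with the following property. Suppose that $\mathrm{id}_X=\sum_{j=1}^rS_jT_j+Z$, where $T_j:X\to Y$, $S_j:Y\to X$ and $\operatorname{rank}Z<r$. Then
$$\max_j\|S_j\|\,\|T_j\|\ge\frac{c_0\,n}{r^3\log n}.$$
\end{lem}

\begin{proof}
Let the unit ball of $X$ be the absolutely convex hull of the canonical basis and of $n^3$ independent complex Gaussian vectors $g_i$ with covariance $I/n$. Let $Y$ be an independent copy of $X$. With probability tending to $1$, all the Gaussian vectors have length at most $2$, and then the norms satisfy the stated bounds.

Put $k=\lfloor n/(2r)\rfloor$ and $\sigma=C_1\sqrt{n\log n}/k$, where $C_1$ is a large absolute constant. Fix $Y$ with generators of length at most $2$, and fix a matrix $T$ with $s_k(T)\ge\sigma$. Let $\Pi$ be the orthogonal projection onto the span of the first $k$ left singular vectors of $T$. The vector $\Pi Tg_i$ has density at most $(n/(\pi\sigma^2))^k$ on a space of real dimension $2k$. The image under $\Pi$ of the ball of radius $2$ of $Y$ lies in the real symmetric convex hull of $2(n+n^3)$ vectors of length at most $6$. So its volume is at most $(C\sqrt{\log n}/k)^{2k}$. For $C_1$ large, it follows that $\|Tg_i\|_Y\le2$ has probability at most $1/e$. The probability that this holds for all $i$ is at most $e^{-n^3}$.

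The matrices of Euclidean operator norm at most $2\sqrt n$ have a $1/(2\sqrt n)$-net with at most $(1+8n)^{2n^2}$ elements. So, with probability tending to $1$, every $T'$ in the net with $\max_i\|T'g_i\|_Y\le2$ satisfies $s_k(T')<\sigma$.

A contraction $T:X\to Y$ has columns of length at most $2$, so it is within $1/(2\sqrt n)$ of some $T'$ in the net. This $T'$ satisfies $\max_i\|T'g_i\|_Y\le2$. Hence $s_k(T)\le\sigma+1/(2\sqrt n)\le2\sigma$. By symmetry, we can choose $X$ and $Y$ so that the same bound also holds for all contractions from $Y$ to $X$.

Each $S_jT_j$ is now the sum of an operator of rank at most $2(k-1)$ and an operator of Euclidean norm at most $4\sigma^2\|S_j\|\,\|T_j\|$. The ranks of the former operators and of $Z$ add up to less than $2r(k-1)+r<n$. So some nonzero vector is annihilated by all of them. Applying the identity to this vector gives $1\le4r\sigma^2\max_j\|S_j\|\,\|T_j\|$. Since $k\ge n/(4r)$, the lemma follows.
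\end{proof}

\end{document}
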